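\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\del{\partial}
\def\cS{\mathcal S}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\supp{\operatorname{supp}}
\def\Id{\mathrm{Id}}


\begin{document}

\title{Onsager's Conjecture in Lipschitz Domains without Hypotheses on the Pressure, and an Application to the Vanishing Viscosity Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the incompressible Euler equations in a bounded Lipschitz domain. The criterion of Bardos, Titi and Wiedemann for conservation of energy, like its later refinements, requires information on the pressure near the boundary. We give criteria that involve the velocity alone. A solution without interior dissipation conserves energy if the mean of $|u|^3$ over thin boundary strips stays bounded and the corresponding mean of the normal component tends to zero. Every solution in the Onsager-critical class $L^3_tW^{1/3,3}(\Omega)$ conserves energy, and if the boundary is $C^{1,1}$ so does every solution in $L^3_tB^{1/3}_{3,c_0}(\Omega)$. As an application, a bound in $L^3_tW^{1/3,3}(\Omega)$ uniform in the viscosity excludes anomalous dissipation. Such a bound is compatible with a Prandtl layer.
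\end{abstract}

\section{Introduction}

Onsager \cite{ON} predicted in 1949 that an ideal incompressible fluid keeps its kinetic energy whenever the velocity has more than one third of a derivative. Without boundaries this was proved by Constantin-E-Titi \cite{CET}, after a first result of Eyink \cite{GEY}. Duchon-Robert \cite{DR} gave the statement a local form, and Cheskidov et al.\ \cite{CCFS} reached the critical class $L^3_tB^{1/3}_{3,c_0}$; see also \cite{FW}. The constructions of Isett \cite{Isett} and Buckmaster et al.\ \cite{BDSV} show that the exponent cannot be lowered.

Flat walls were treated by Robinson-Rodrigo-Skipper \cite{RRS1,RRS2} by reflection. Bardos-Titi \cite{BT} treated $C^2$ domains $\Omega$ and velocities in $L^3_tC^{0,\alpha}(\overline\Omega)$, $\alpha>1/3$. Bardos-Titi-Wiedemann \cite[Theorem 4.1]{BTW} then showed that interior H\"older regularity is enough, provided that $p\in L^{3/2}_tH^{-\beta}$ near the boundary and
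\begin{equation}\label{btw}
\lim_{\eta\to0}\frac1\eta\int_0^T\!\!\int_{\{\eta/4<d<\eta/2\}}\Big|\Big(\frac{|u|^2}2+p\Big)u\cdot\nabla d\Big|\,dx\,dt=0,
\end{equation}
where $d$ is the distance to $\del\Omega$. They remarked that they saw no way to dispense with an assumption on the pressure.

Related work has weakened the other hypotheses. Drivas-Nguyen \cite{DN} assume interior Besov regularity, boundedness of $u$ and $p$ near the wall, and continuity of the normal velocity. Nguyen-Nguyen \cite{NN} replace these bounds by conditions on the strip means of $|u|^3$ and $|p|^{3/2}$. Bardos et al.\ \cite{BGSTW} and Huynh \cite{H2} combine Besov-$VMO$ regularity with a flux condition like \eqref{btw}. De Rosa-Inversi \cite{DI} allow Lipschitz domains and $BV$ velocities, with $p\in L^1_tL^\infty$ near the wall. All these theorems keep a hypothesis on $p$. On curved domains, the criteria known to us that involve only $u$ need a smooth boundary and regularity of $u$ up to it: H\"older continuity (\cite{BT}, \cite[Remark 3]{DN}), or the class $L^3_tB^{1/3}_{3,1}$, in which traces exist \cite{H1}. This matters for the inviscid limit, where little is known about uniform bounds on the pressure; see the discussion in \cite{BLN}.

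The purpose of this paper is to remove the pressure from the hypotheses. We prove that a weak solution in a bounded Lipschitz domain conserves energy in each of the following cases:
\begin{itemize}
\item There is no interior dissipation, and $u$ satisfies two conditions near the wall (Theorem \ref{main}). For a $C^1$ boundary it is enough that
\begin{equation}\label{introcond}
\limsup_{\eta\to0}\frac1\eta\int_0^T\!\!\int_{\{d<\eta\}}|u|^3<\infty,\qquad
\liminf_{\eta\to0}\frac1\eta\int_0^T\!\!\int_{\{d<\eta\}}|u\cdot\nabla d|^3=0 .
\end{equation}
\item $u\in L^3((0,T);W^{1/3,3}(\Omega))$, with no further assumption (Theorem \ref{sobolev}).
\item $\del\Omega$ is $C^{1,1}$ and $u\in L^3((0,T);B^{1/3}_{3,c_0}(\Omega))$, with no further assumption (Theorem \ref{besov}).
\end{itemize}
The first statement shows that the pressure hypotheses can be deleted from \cite[Theorem 1]{DN}, from \cite[Remark 1.2(i)]{NN}, and from the theorem of \cite{DI} on bounded domains. The second is, to our knowledge, new in Lipschitz domains even for $C^{0,\alpha}$ solutions with $\alpha>1/3$. The third carries the theorem of \cite{CCFS} over to bounded domains without loss.

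We write the pressure as $\pi-\del_th$ with $h$ harmonic, and study the energy of $u-\nabla h$. This device is due to Wolf \cite{Wolf}; see \cite{ChW} for the Euler equations, and \cite{CLM,BLN} for local energy balances of this kind. Our contribution is a choice of $h$, depending on the width of the boundary strip, for which $\nabla h$ is small and the resulting flux can be estimated up to the wall. The only elliptic boundary estimate needed in the Lipschitz case is the $L^3$ bound for the Helmholtz projection \cite{FMM}. We also borrow the shrinking of a Lipschitz domain from finite element theory \cite{EG}, a commutator from \cite{DPL}, and the idea of reflection from \cite{RRS1}. The difference between the pressure and its mollification appears in the energy decomposition of \cite{DDII}.

Section \ref{weak} fixes the setting. Section \ref{local} contains the local energy balance, and section \ref{global} the passage to the global one. Section \ref{critical} treats solutions that are regular up to the boundary, and section \ref{viscosity} the vanishing viscosity limit.

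A last remark concerns the relation with \eqref{btw}. That condition does not formally imply the first condition in \eqref{introcond}, so Theorem \ref{main} does not contain the criterion of \cite{BTW} as a special case. We recover that criterion separately in Corollary \ref{withp}, with the hypothesis $p\in L^{3/2}_tH^{-\beta}$ replaced by local integrability of $p$.

\section{Weak solutions of the Euler equations in a Lipschitz domain}\label{weak}

Let $T<\infty$, and let $\Omega\subset\bR^n$, $n\ge2$, be a bounded connected Lipschitz domain with outer normal $\vec n$. After rescaling $t$ and $x$ by the same factor we may assume $\operatorname{diam}\Omega<1$. We put $d(x)=\operatorname{dist}(x,\del\Omega)$ and $V_\eta=\{x\in\Omega:d(x)<\eta\}$. Sets such as $\{d>\eta\}$ are subsets of $\Omega$.

The space $L^q_\sigma(\Omega)$ consists of the fields $v\in L^q(\Omega)$ with $\int_\Omega v\cdot\nabla\phi=0$ for all $\phi\in C^\infty(\bR^n)$. This expresses both $\nabla\cdot v=0$ and $v\cdot\vec n=0$. The divergence free fields in $C_c^\infty(\Omega)$ are dense in $L^2_\sigma(\Omega)$.

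A \emph{weak solution} is a field $u\in L^2((0,T);L^2_\sigma(\Omega))$, belonging to $L^3((0,T)\times O)$ for each $O\subset\subset\Omega$, such that
\begin{equation}\label{euler}
\int_0^T\!\!\int_\Omega \big(u\cdot\del_t\Psi+F:\nabla\Psi\big)\,dx\,dt=0,\qquad F:=u\otimes u,
\end{equation}
for all divergence free $\Psi\in C_c^\infty((0,T)\times\Omega)$. We say that $u$ \emph{conserves energy} if $E(t)=\frac12\int_\Omega|u(t)|^2$ is almost everywhere constant. It does so \emph{at all times} if, after a modification on a null set of times, $u\in C([0,T];L^2(\Omega))$ and $E$ is constant.

Our hypotheses are expressed through three quantities. For open $O\subset\Omega$ let
\begin{align*}
\cS_O(f,\eta)&=\frac1{\eta^{n+1}}\int_0^T\!\!\iint_{\{x,y\in O,\ |x-y|<\eta\}}|f(t,x)-f(t,y)|^3\,dx\,dy\,dt,\\
\cM(f,\eta)&=\sup_{s\ge\eta}\ \frac1s\int_0^T\!\!\int_{V_s}|f|^3\,dx\,dt,\\
\cN(f,\eta)&=\frac1{\eta^n}\int_0^T\!\!\int_{\del\Omega}\int_{\Omega\cap B_\eta(y)}|f(t,x)\cdot\vec n(y)|^3\,dx\,dS(y)\,dt .
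\end{align*}
The interior regularity condition, of the type introduced in \cite{FW}, is
\begin{equation}\label{interior}
\liminf_{\eta\to0}\cS_O(u,\eta)=0\qquad\hbox{for every open }O\subset\subset\Omega .
\end{equation}

\begin{remark}
As in \cite{DN}, $f\in L^3((0,T);B^{1/3}_{3,c_0}(O))$ means that $f\in L^3((0,T)\times O)$ and that the norm of $f(t,x+z)-f(t,x)$ in $L^3((0,T)\times(O\cap(O-z)))$ is $o(|z|^{1/3})$. This implies $\cS_O(f,\eta)\to0$. So does membership in $L^3((0,T);W^{1/3,3}(O))$, whose seminorm is the cube root of $\int_0^T\!\iint_{O\times O}|f(t,x)-f(t,y)|^3|x-y|^{-n-1}$. Both classes contain $L^3((0,T);C^{0,\alpha}(\overline O))$ for $\alpha>1/3$.
\end{remark}

Fix $\varrho\in C^\infty(\bR)$, positive on $(-\infty,1)$ and zero elsewhere, such that $\rho_\ell(z)=\ell^{-n}\varrho(|z|^2/\ell^2)$ has integral one. We write $f^\ell=\rho_\ell\star_x f$, extending functions by zero. Unless stated otherwise, constants $C$ depend only on $\Omega$ and on such fixed choices.

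We shall use a standard trace inequality. Let $S_s=\{x\in\bR^n:d(x)<s\}$. For $1<q<\infty$, $0<s\le1$, $L>0$ and $\phi\in W^{1,q}(\bR^n)$,
\begin{equation}\label{layer}
\int_{\del\Omega}|\phi|^q\,dS+\frac1s\int_{S_s}|\phi|^q\le C_q\Big(\frac1L\int|\phi|^q+L^{q-1}\int|\nabla\phi|^q\Big).
\end{equation}
It follows by applying $\sup|\phi|^q\le C_q(L^{-1}\int|\phi|^q+L^{q-1}\int|\phi'|^q)$ on the vertical lines of finitely many boundary charts. By extension, for $L\le1$ it also holds for $\phi\in W^{1,q}(\Omega)$, with $V_s$ in place of $S_s$ and integrals over $\Omega$ on the right.

\section{A local Duchon-Robert theorem without the pressure}\label{local}

A \emph{local pressure} for $u$ in $O\subset\subset\Omega$ is a pair $(h,\pi)$ with $h$ harmonic in $x$, $\nabla h\in L^3((0,T)\times O)$ and $\pi\in L^{3/2}((0,T)\times O)$, such that
\begin{equation}\label{weq}
\del_tw+\nabla\cdot F+\nabla\pi=0\quad\hbox{in }\mathcal D'((0,T)\times O),\qquad w:=u-\nabla h .
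\end{equation}
Following \cite{DR}, let
\[
D_\ell[u]=\frac14\int\nabla\rho_\ell(z)\cdot\delta_zu\,|\delta_zu|^2\,dz,\qquad \delta_zu=u(t,x+z)-u(t,x).
\]

\begin{theorem}\label{localthm}
Let $u$ be a weak solution. As $\ell\to0$, $D_\ell[u]$ converges in $\mathcal D'((0,T)\times\Omega)$ to a limit $D[u]$, which is the same for every even mollifier. For every local pressure in $O$,
\begin{equation}\label{balance}
\del_t\frac{|w|^2}2+\nabla\cdot\Big(\frac{|u|^2}2u+\pi w\Big)-\nabla h\cdot(\nabla\cdot F)=-D[u]\quad\hbox{in }\mathcal D'((0,T)\times O).
\end{equation}
If \eqref{interior} holds, then $D[u]=0$.
\end{theorem}

The product $\nabla h\cdot(\nabla\cdot F)$ acts on $\varphi$ as $-\iint F:\nabla(\varphi\nabla h)$. The identity is a variant of those in \cite{ChW,CLM}. What matters later is the particular local pressure constructed in the next two subsections.

\subsection{Notations and the shrinking construction}

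Patching together the vertical directions of boundary charts gives $X\in C_c^\infty(\bR^n;\bR^n)$ with $X\cdot\vec n\le-10$ a.e.\ on $\del\Omega$. Let $\kappa=\sup|X|\ge10$. For small $s>0$ the map $\Phi_s(x)=x+sX(x)$ is a diffeomorphism of $\bR^n$, and $\Omega_s=\Phi_s(\Omega)$ satisfies
\begin{equation}\label{shrink}
\{d>\kappa s\}\subset\Omega_s\subset\{d\ge9s\}.
\end{equation}
The first inclusion holds because $\Phi_s^{-1}$ moves points by at most $\kappa s$. For the second, there is $r>0$ such that every constant vector $e$ with $|e-X(x)|<9$ satisfies $e\cdot\vec n\le0$ a.e.\ on $\del\Omega\cap B_r(x)$. Thus $\del_e\mathbf 1_\Omega\ge0$ in $B_r(x)$. For $x\in\Omega$ and $s(\kappa+9)<r$, it follows that $x+se$ is interior to $\overline\Omega$, hence lies in $\Omega$.

From now on $\eta>0$ is small, and
\[
\epsilon=\frac{\eta}{2\kappa^2},\qquad \Omega'=\Omega_\epsilon,\qquad\Omega''=\Omega_{\kappa\epsilon},\qquad\chi=\rho_\epsilon\star\mathbf 1_{\Omega''}.
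\]
By \eqref{shrink},
\begin{equation}\label{chi}
\supp\chi\subset\{d\ge(9\kappa-1)\epsilon\}\subset\Omega',\qquad \chi=1\hbox{ on }\{d>(\kappa^2+1)\epsilon\}.
\end{equation}
In particular $\supp\nabla\chi\subset V_\eta$, and $|\nabla\chi|\le C/\eta$. Let $Q$ be the orthogonal projection of $L^2(\Omega')$ onto $\nabla H^1(\Omega')$. Its kernel is $L^2_\sigma(\Omega')$.

\begin{proposition}\label{helm}
The operator $Q$ is bounded on $L^3(\Omega')$ and on $L^{3/2}(\Omega')$, uniformly for small $\eta$.
\end{proposition}

\begin{proof}
On a fixed bounded Lipschitz domain $\Omega$, the corresponding projection $Q_\Omega$ is bounded on $L^q$ for $3/2\le q\le3$ \cite[Theorem 11.1]{FMM}. Let $f\in L^3(\Omega')$, $Qf=\nabla g$ and $\tilde g=g\circ\Phi_\epsilon$. Changing variables in the weak Neumann problem for $g$ gives
\[
\nabla\tilde g=Q_\Omega\tilde f+Q_\Omega(B\nabla\tilde g),
\]
where $\|\tilde f\|_{L^3}\le C\|f\|_{L^3}$ and $\|B\|_{L^\infty}\le C\epsilon$. For small $\epsilon$ the operator $Q_\Omega B$ has norm at most $1/2$ on both $L^2$ and $L^3$. The Neumann series gives the $L^3$ bound, and duality gives the other.
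\end{proof}

\subsection{Construction of the local pressure}

Let $K_n$ be the fundamental solution of $-\Delta$ and put $G=K_n-\rho_\epsilon\star K_n$. Then $\Delta G=\rho_\epsilon-\delta_0$, and $G$ is supported in $\overline{B_\epsilon(0)}$ by the mean value property. By the Calder\'on-Zygmund theorem, convolution with $\nabla^2G$ is bounded on $L^{3/2}(\bR^n)$, uniformly in $\epsilon$. In $\Omega'$ define
\begin{equation}\label{gauge}
\nabla h=Qu^\epsilon,\qquad \pi_0=\sum_{i,k}\del_i\del_kG\star F_{ik},\qquad\nabla\pi_1=-Q(\nabla\cdot F^\epsilon),\qquad\pi=\pi_0+\pi_1,
\end{equation}
with $h$ and $\pi_1$ of mean zero. At each time these functions depend only on $u$ at that time.

\begin{proposition}\label{pressure}
The pair $(h,\pi)$ is a local pressure in $\Omega'$.
\end{proposition}

\begin{proof}
The required integrability is clear, and $\Delta h=\nabla\cdot u^\epsilon=0$. Let $\Psi\in C_c^\infty((0,T)\times\Omega')$ be any vector field. The field $\Psi-\Psi^\epsilon+\nabla G\star(\nabla\cdot\Psi)$ is divergence free and compactly supported in $(0,T)\times\Omega$. Inserting it in \eqref{euler}, and using that $u$ is orthogonal to gradients, we get
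\[
\del_t(u-u^\epsilon)+\nabla\cdot(F-F^\epsilon)+\nabla\pi_0=0\quad\hbox{in }(0,T)\times\Omega'.
\]
The extension by zero of $\Psi-Q\Psi$ is divergence free in $\bR^n$, so $(\Psi-Q\Psi)^\epsilon$ is also admissible in \eqref{euler}. Since $Q$ is self-adjoint, this gives
\[
\del_t(u^\epsilon-\nabla h)+\nabla\cdot F^\epsilon+\nabla\pi_1=0\quad\hbox{in }(0,T)\times\Omega'.
\]
The sum of the two equations is \eqref{weq}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{localthm}}

Take any local pressure in $O$ and any even mollifier, and work on a compact subset of $O$ with $\ell$ small. There $\del_tw^\ell\in L^{3/2}_tL^\infty_x$ and $w^\ell\in L^3_tW^{1,\infty}_x$, so \eqref{weq} may be multiplied by $w^\ell$. Adding the mollified equation multiplied by $w$, we obtain
\begin{equation}\label{ellbalance}
\del_t(w\cdot w^\ell)+w^\ell\cdot(\nabla\cdot F)+w\cdot(\nabla\cdot F^\ell)+\nabla\cdot(\pi w^\ell+\pi^\ell w)=0 .
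\end{equation}
Expanding $\delta_zu|\delta_zu|^2$ and using $\nabla\cdot u=0$ gives the identity of \cite{DR}:
\[
u^\ell\cdot(\nabla\cdot F)+u\cdot(\nabla\cdot F^\ell)=2D_\ell[u]+\nabla\cdot\Big((u\cdot u^\ell)u+\tfrac12(|u|^2u)^\ell-\tfrac12(|u|^2)^\ell u\Big).
\]
Insert this in \eqref{ellbalance}, with $w=u-\nabla h$. Since $h$ is harmonic, $\nabla^2h\in L^3_tL^3_{\rm loc}$. Hence every term except $D_\ell[u]$ converges as $\ell\to0$, and \eqref{balance} follows. The domains $\Omega'$ exhaust $\Omega$, so $D[u]$ exists in all of $(0,T)\times\Omega$ by Proposition \ref{pressure}. By \eqref{balance} it does not depend on the mollifier. Finally, for $O'\subset\subset O$ and small $\ell$,
\begin{equation}\label{Dbound}
\int_0^T\!\!\int_{O'}|D_\ell[u]|\le C\,\cS_O(u,\ell),
\end{equation}
which proves the last assertion. \qed

\begin{corollary}\label{withp}
Let $u$ be a weak solution with $D[u]=0$, and suppose that $\del_tu+\nabla\cdot F+\nabla p=0$ for some $p\in L^1_{\rm loc}((0,T)\times\Omega)$. Then $pu\in L^1_{\rm loc}$ and
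\begin{equation}\label{classical}
\del_t\frac{|u|^2}2+\nabla\cdot\Big(\Big(\frac{|u|^2}2+p\Big)u\Big)=0 .
\end{equation}
If in addition \eqref{btw} holds, then $u$ conserves energy.
\end{corollary}

\begin{proof}
On a cylinder $(t_1,t_2)\times O\subset\subset(0,T)\times\Omega$ let $\pi=\sum\del_i\del_kK_n\star(\mathbf 1_OF_{ik})$. Then $q=p-\pi$ is integrable and harmonic in $x$. With $h=-\int_{t_1}^tq\,ds$, the pair $(h,\pi)$ is a local pressure on this time interval in every $O'\subset\subset O$. By \eqref{balance}, $w$ belongs to $L^\infty_tL^2_{\rm loc}$. So does $u$, and therefore $qu\in L^1_{\rm loc}$. Testing \eqref{weq} with $\varphi\nabla h$, where $\varphi\in C_c^\infty(O)$, gives
\[
\frac d{dt}\int\varphi\Big(w\cdot\nabla h+\frac{|\nabla h|^2}2\Big)=\int F:\nabla(\varphi\nabla h)+\int(\pi\nabla h+qu)\cdot\nabla\varphi .
\]
Adding \eqref{balance} yields \eqref{classical}. For the last statement, test \eqref{classical} as in \cite{BTW} with $\theta(d/\eta)$, where $\theta$ is smooth, $\theta=0$ below $1/4$ and $\theta=1$ above $1/2$, and let $\eta\to0$.
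\end{proof}

\section{From the local balance to global energy conservation}\label{global}

We can now state the main result.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Lipschitz domain, and let $u\in L^3((0,T)\times\Omega)$ be a weak solution with $D[u]=0$. Then the essential variation of the energy satisfies
\begin{equation}\label{variation}
\operatorname{Var}_{(0,T)}E\le C\liminf_{\eta\to0}\Big(\cM(u,\eta)^{7/9}\cN(u,\eta)^{2/9}+\eta^{2/3}\cM(u,\eta)\Big).
\end{equation}
In particular, $u$ conserves energy if
\begin{equation}\label{wall}
\sup_{\eta>0}\cM(u,\eta)<\infty\qquad\hbox{and}\qquad\liminf_{\eta\to0}\cN(u,\eta)=0 .
\end{equation}
If \eqref{interior} and \eqref{wall} hold, then $u$ conserves energy at all times.
\end{theorem}

The proof has three parts. We express $E'$ as the limit of a flux, bound this flux by an oscillation of $u\otimes u$ times a measure of the normal velocity, and estimate the latter.

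\subsection{The energy flux at the wall}

With $(h,\pi)$ given by \eqref{gauge}, put
\[
E_\eta=\frac12\int\chi|w|^2,\qquad
\Pi_\eta=\int\frac{|u|^2}2\,u\cdot\nabla\chi+\int\pi\,w\cdot\nabla\chi-\int F:\nabla(\chi\nabla h).
\]
The flux $\Pi_\eta\in L^1(0,T)$ is an explicit cubic functional of $u(t)$.

\begin{proposition}\label{exact}
Let $u$ be a weak solution with $D[u]=0$. Then $\Pi_\eta\to E'$ in $\mathcal D'(0,T)$ as $\eta\to0$. Hence $u$ conserves energy if and only if $\Pi_\eta\to0$ in $\mathcal D'(0,T)$, and
\[
\operatorname{Var}_{(0,T)}E\le\liminf_{\eta\to0}\|\Pi_\eta\|_{L^1(0,T)} .
\]
If the right-hand side vanishes and \eqref{interior} holds, then $u$ conserves energy at all times.
\end{proposition}

\begin{proof}
By \eqref{balance}, $E_\eta'=\Pi_\eta$. The map $v\mapsto Qv^\epsilon$ has norm at most one from $L^2(\Omega)$ to $L^2(\Omega')$. It annihilates any given divergence free $v\in C_c^\infty(\Omega)$ once $\eta$ is small. Hence $\|\nabla h(t)\|_{L^2(\Omega')}\to0$ and $E_\eta(t)\to E(t)$ whenever $u(t)\in L^2_\sigma(\Omega)$. Since $E_\eta\le4E$, we have $E_\eta\to E$ in $L^1(0,T)$. This proves all but the last assertion.

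For that one, $E$ is a.e.\ constant, so by \eqref{euler} we may assume $u\in C_{\rm weak}([0,T];L^2_\sigma)$. Then $t\mapsto\frac12\int\chi\,w\cdot w^\ell$ is continuous on $[0,T]$ and tends to $E_\eta(t)$ for every $t$ as $\ell\to0$. By \eqref{ellbalance}, \eqref{Dbound} and \eqref{interior}, its derivative tends to $\Pi_\eta$ in $L^1(0,T)$ along a sequence $\ell\to0$. Thus $E_\eta(t_2)-E_\eta(t_1)=\int_{t_1}^{t_2}\Pi_\eta$ for all $t_1,t_2\in[0,T]$. Letting $\eta\to0$ shows that $E$ is constant on $[0,T]$. Weak continuity with constant norm implies strong continuity.
\end{proof}

\subsection{Estimate of the flux}

Fix a Whitney covering of $\Omega$ by balls $B_j=B_{r_j}(x_j)$, with $r_j=d(x_j)/8$, such that the doubled balls $2B_j$ have bounded overlap. Fix also a partition of unity $\zeta_j\in C_c^\infty(B_j)$ with $0\le\zeta_j\le1$ and $|\nabla\zeta_j|\le C/r_j$. We have $7r_j<d<9r_j$ on $B_j$ and $6r_j<d<10r_j$ on $2B_j$. If $B_j$ meets $\Omega'$, then $r_j\ge\epsilon$ by \eqref{shrink}, so $B_j+B_\epsilon(0)\subset2B_j$.

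For a scalar or tensor valued function $f$, and for a divergence free $v\in L^3(\Omega')$, define
\begin{gather*}
[f]_\eta=\Big(\sum_{r_j\ge\epsilon}r_j^{-3/2}\inf_c\int_{2B_j}|f-c|^{3/2}\Big)^{2/3},\\
N_\eta(v)=\|Q(\chi v)\|_{L^3(\Omega')}+\eta\|v\cdot\nabla\chi\|_{L^3},
\end{gather*}
where $c$ ranges over the constants. For $v\in L^3_\sigma(\Omega)$ let also
\[
N^*_\eta(v)=N_\eta(v)+\|Qv^\epsilon\|_{L^3(\Omega')}.
\]

\begin{proposition}\label{flux}
For scalar $f\in L^{3/2}_{\rm loc}(\Omega)$ and divergence free $v\in L^3(\Omega')$,
\begin{equation}\label{two}
\Big|\int f\,v\cdot\nabla\chi\Big|\le C[f]_\eta N_\eta(v),\qquad
\Big|\int\pi\,v\cdot\nabla\chi\Big|\le C[F]_\eta N_\eta(v).
\end{equation}
Moreover, for almost every time,
\begin{equation}\label{fluxbound}
|\Pi_\eta|\le C\,[F]_\eta\,N^*_\eta(u).
\end{equation}
\end{proposition}

\begin{proof}
Let $c_j$ attain the infimum for $f$ on $2B_j$, and put $o_j=\|f-c_j\|_{L^{3/2}(2B_j)}$. We first prove, for $g\in L^3(\Omega')$, the two inequalities
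\begin{align}
\Big|\int_{\Omega'}g\,\del_if^\epsilon\Big|&\le C[f]_\eta\|g\|_{L^3(\Omega')}\quad\hbox{if $g$ is harmonic in }\{d>\eta\},\label{key1}\\
\Big|\int f\,\del_i(\chi g)\Big|&\le C[f]_\eta\|g\|_{L^3(\Omega')}\quad\hbox{if $g$ is harmonic in }\Omega'.\label{key2}
\end{align}
Write the first integral as $\sum_j\int_{\Omega'}\zeta_jg\,\del_i(f^\epsilon-c_j)$. If $\epsilon\le r_j\le\eta$, use $\|\nabla f^\epsilon\|_{L^{3/2}(B_j)}\le Co_j/\epsilon$. If $r_j>\eta$, then $g$ is harmonic in $2B_j$. We then integrate by parts and use $\|\nabla(\zeta_jg)\|_{L^3}\le Cr_j^{-1}\|g\|_{L^3(2B_j)}$. In both cases the $j$th term is at most
\[
Cr_j^{-1}o_j\|g\|_{L^3(2B_j\cap\Omega')}.
\]
H\"older's inequality and the bounded overlap give \eqref{key1}.

The second integral equals $\sum_j\int(f-c_j)\del_i(\zeta_j\chi g)$. If $B_j$ meets $\supp\chi$, then $6r_j>\kappa\epsilon$ by \eqref{chi}, so $2B_j\subset\Omega'$. Also $|\nabla\chi|\le C/r_j$ on $B_j$, because $\nabla\chi=0$ there when $r_j>\eta$. So the $j$th term obeys the same bound as before, and \eqref{key2} follows.

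Convolution with $\delta_0-\rho_\epsilon$, or with $\nabla^2G$, kills constants, has range $\epsilon$ and is uniformly bounded on $L^{3/2}$. Summing over the balls that meet $\supp\nabla\chi$, for which $\epsilon\le r_j\le\eta$, we get
\begin{equation}\label{key3}
\|f-f^\epsilon\|_{L^{3/2}(\supp\nabla\chi)}\le C\eta[f]_\eta,\qquad\|\pi_0\|_{L^{3/2}(\supp\nabla\chi)}\le C\eta[F]_\eta .
\end{equation}
Since $\nabla\cdot(\chi v)=v\cdot\nabla\chi$ and $Q$ is self-adjoint,
\begin{align*}
\int f\,v\cdot\nabla\chi&=\int(f-f^\epsilon)\,v\cdot\nabla\chi-\int_{\Omega'}\nabla f^\epsilon\cdot Q(\chi v),\\
\int\pi\,v\cdot\nabla\chi&=\int\pi_0\,v\cdot\nabla\chi+\int_{\Omega'}(\nabla\cdot F^\epsilon)\cdot Q(\chi v).
\end{align*}
The field $Q(\chi v)$ is a gradient with divergence $v\cdot\nabla\chi$, so its components are harmonic in $\{d>\eta\}$. Thus \eqref{key1} and \eqref{key3} imply \eqref{two}.

Finally, Proposition \ref{helm} gives $N_\eta(\nabla h)\le C\|\nabla h\|_{L^3(\Omega')}$, whence $N_\eta(w)\le CN^*_\eta(u)$. The first two terms of $\Pi_\eta$ are therefore bounded by \eqref{two}, and the third by \eqref{key2}.
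\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

The next estimate shows that a small normal velocity makes $N^*_\eta$ small.

\begin{proposition}\label{normal}
Let $u\in L^3_\sigma(\Omega)$, and put
\[
m=\|u\|_{L^3(V_\eta)},\qquad\mu=\eta m+\Big(\eta^{1-n}\int_{\del\Omega}\int_{\Omega\cap B_\eta(y)}|u(x)\cdot\vec n(y)|^3\,dx\,dS(y)\Big)^{1/3}.
\]
Then $N^*_\eta(u)\le Cm^{1/3}\mu^{2/3}$.
\end{proposition}

\begin{proof}
Since $S(\del\Omega\cap B_\eta(x))\le C\eta^{n-1}$, we have $\mu\le Cm$. Let $s\in\{\epsilon,\kappa\epsilon\}$ and $z=\Phi_s(y)$ with $y\in\del\Omega$. The outer normal of $\Omega_s$ satisfies $\vec n_s(z)=\vec n(y)+O(\eta)$, the two surface measures are comparable, and $B_\epsilon(z)\subset\Omega\cap B_\eta(y)$. Hence
\[
\int_{\del\Omega_s}\int\rho_\epsilon(x-z)\,|u(x)\cdot\vec n_s(z)|^3\,dx\,dS(z)\le C\mu^3/\eta .
\]
We have $\nabla\chi(x)=-\int_{\del\Omega''}\rho_\epsilon(x-z)\vec n_{\kappa\epsilon}(z)\,dS(z)$ and $\int_{\del\Omega''}\rho_\epsilon(x-z)\,dS(z)\le C/\eta$. So H\"older's inequality gives
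\begin{equation}\label{smallnormal}
\eta\|u\cdot\nabla\chi\|_{L^3}+\eta^{1/3}\|u^\epsilon\cdot\vec n_\epsilon\|_{L^3(\del\Omega')}\le C\mu .
\end{equation}

By duality and Proposition \ref{helm}, it remains to bound $\int_{\Omega'}\chi u\cdot\nabla\phi$ and $\int_{\Omega'}u^\epsilon\cdot\nabla\phi$ when $\|\nabla\phi\|_{L^{3/2}(\Omega')}\le1$. Subtract a constant from $\phi$ and extend it so that $\|\phi\|_{W^{1,3/2}(\bR^n)}\le C$. This bound is uniform in $\eta$ because $\Omega'=\Phi_\epsilon(\Omega)$, and for the same reason \eqref{layer} holds uniformly on $\del\Omega'$.

Given $\lambda>0$, put $L=\lambda\eta$, $\phi_1=\phi^L$ and $\phi_2=\phi-\phi_1$. In $L^{3/2}(\bR^n)$, the functions $\phi_2/L$, $\nabla\phi_2$, $\nabla\phi_1$ and $L\nabla^2\phi_1$ are bounded by $C$. Therefore \eqref{layer} yields
\[
\|\phi_2\|_{L^{3/2}(\del\Omega')}+\eta^{-2/3}\|\phi_2\|_{L^{3/2}(S_\eta)}\le CL^{1/3},\qquad
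\|\nabla\phi_1\|_{L^{3/2}(S_\eta)}\le C\lambda^{-2/3}.
\]
Both $u$, extended by zero, and $u^\epsilon$ are divergence free in $\bR^n$. Hence
\begin{align*}
\int_{\Omega'}\chi u\cdot\nabla\phi&=-\int\phi_2\,u\cdot\nabla\chi-\int_\Omega(1-\chi)\,u\cdot\nabla\phi_1,\\
\int_{\Omega'}u^\epsilon\cdot\nabla\phi&=\int_{\del\Omega'}\phi_2\,u^\epsilon\cdot\vec n_\epsilon\,dS-\int_{\bR^n\setminus\Omega'}u^\epsilon\cdot\nabla\phi_1 .
\end{align*}
The fields $(1-\chi)u$ and $\mathbf 1_{\bR^n\setminus\Omega'}u^\epsilon$ vanish outside $S_\eta$ and have $L^3$ norm at most $m$. By \eqref{smallnormal}, both expressions are at most $C(\lambda^{1/3}\mu+\lambda^{-2/3}m)$. If $m=0$ they vanish. Otherwise take $\lambda=m/\mu$.
\end{proof}

Write $\cM=\cM(u,\eta)$ and $\cN=\cN(u,\eta)$. Since $\int_0^Tm^3\le\eta\cM$ and $\int_0^T\mu^3\le C\eta(\cN+\eta^3\cM)$, Proposition \ref{normal} gives
\begin{equation}\label{Nbound}
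\|N^*_\eta(u)\|_{L^3(0,T)}\le C\eta^{1/3}\cM^{1/9}(\cN+\eta^3\cM)^{2/9}.
\end{equation}
Next, take $c=0$ in the definition of $[F]_\eta$ and use $\int_0^T\!\int_{V_s}|u|^3\le(s+\eta)\cM$. This gives
\begin{equation}\label{Fbound}
\begin{aligned}
\int_0^T[F]_\eta^{3/2}dt&\le C\int_0^T\!\!\int_\Omega\frac{|u|^3}{(d+\eta)^{3/2}}\\
&=\frac{3C}2\int_0^\infty(s+\eta)^{-5/2}\Big(\int_0^T\!\!\int_{V_s}|u|^3\Big)ds\le C'\eta^{-1/2}\cM .
\end{aligned}
\end{equation}
By \eqref{fluxbound}, \eqref{Nbound} and \eqref{Fbound},
\[
\|\Pi_\eta\|_{L^1(0,T)}\le C\cM^{7/9}(\cN+\eta^3\cM)^{2/9}.
\]
The theorem now follows from Proposition \ref{exact}. \qed

\begin{corollary}\label{cases}
A weak solution conserves energy in each of the following cases:
\begin{enumerate}
\item $\del\Omega$ is $C^1$, $D[u]=0$, and \eqref{introcond} holds;
\item $D[u]=0$, $u\in L^3((0,T);L^\infty(V_\gamma))$ for some $\gamma>0$, and
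\[
\liminf_{\eta\to0}\frac1\eta\int_0^T\!\!\int_{V_\eta}|u\cdot\nabla d|\,dx\,dt=0;
\]
\item $u\in L^\infty((0,T)\times\Omega)\cap L^1((0,T);BV(\Omega))$.
\end{enumerate}
\end{corollary}

\begin{proof}
In all cases $\cM$ is bounded. In case 1, $\nabla d(x)+\vec n(y)\to0$ uniformly for $|x-y|<\eta\to0$, at points $x$ where $d$ is differentiable. Hence $\cN\le C\eta^{-1}\int_0^T\!\int_{V_\eta}|u\cdot\nabla d|^3+o(1)\cM$.

In case 2 we use the fact, proved in \cite{DI}, that on a Lipschitz domain
\[
\eta^{-n}\int_{\Omega\cap B_\eta(y)}|\nabla d(x)+\vec n(y)|\,dx\to0\quad\hbox{for a.e. }y\in\del\Omega .
\]
Let $b(t)=\|u(t)\|_{L^\infty(V_\gamma)}$. The time integrand of $\cN$ is then at most $Cb^2\eta^{-1}\int_{V_\eta}|u\cdot\nabla d|+o(1)b^3$, and also at most $Cb^3$. Along a suitable sequence $\eta\to0$ it tends to zero for a.e.\ $t$, and dominated convergence applies.

In case 3, \cite[Theorem 1.2]{DI} states that the limit of $D_\ell[u]$ vanishes for a divergence free field in $L^\infty\cap L^1_tBV$, provided this limit does not depend on the even mollifier. So $D[u]=0$ by Theorem \ref{localthm}. For a.e.\ $t$ the $BV$ trace $u^\Omega$ satisfies $u^\Omega\cdot\vec n=0$, and $\eta^{-n}\int_{\Omega\cap B_\eta(y)}|u-u^\Omega(y)|\to0$ for a.e.\ $y\in\del\Omega$ \cite[Theorem 3.87]{AFP}. Thus $\cN\to0$ by dominated convergence.
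\end{proof}

\begin{remark}
Since $|u\cdot\nabla d|^3\le|u|^2|u\cdot\nabla d|$, summation over dyadic strips shows that \eqref{btw} with $p$ deleted implies the second condition in \eqref{introcond}. Case 2 covers the velocity hypotheses of \cite[Theorem 1]{DN}, and those of the theorem of \cite{DI} on bounded domains.
\end{remark}

\section{Solutions with critical regularity up to the boundary}\label{critical}

In the classes of this section $u$ need not have a trace, and $\cM(u,\eta)$ may be unbounded. The gain comes from the oscillation in \eqref{fluxbound}, which was discarded in \eqref{Fbound}.

\begin{theorem}\label{sobolev}
Let $\Omega$ be a bounded Lipschitz domain. Every weak solution in $L^3((0,T);W^{1/3,3}(\Omega))$ conserves energy at all times.
\end{theorem}

\begin{theorem}\label{besov}
Let $\Omega$ be a bounded $C^{1,1}$ domain, and let $u\in L^3((0,T)\times\Omega)$ be a weak solution with
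\begin{equation}\label{c0}
\sup_{\eta>0}\cS_\Omega(u,\eta)<\infty,\qquad\liminf_{\eta\to0}\cS_\Omega(u,\eta)=0 .
\end{equation}
Then $u$ conserves energy at all times. This applies in particular to every weak solution in $L^3((0,T);B^{1/3}_{3,c_0}(\Omega))$.
\end{theorem}

\subsection{Dyadic estimates}

For $f\in L^3((0,T)\times\Omega)$ and $k\ge0$ let
\[
a_k(f)=\cS_\Omega(f,2^{-k})^{1/3},\qquad M_k(f)=\cM(f,2^{-k})^{1/3}.
\]
By the definitions, $a_{k+1}\le Ca_k$ and $M_k\le M_{k+1}\le CM_k$. In this subsection $\|\cdot\|$ is the norm of $L^3((0,T)\times\Omega)$.

\begin{proposition}\label{dyadic}
Let $\eta=2^{-J}$ with $J$ large. For $f,g\in L^3((0,T)\times\Omega)$ and $v\in L^3((0,T);L^3_\sigma(\Omega))$,
\begin{gather}
M_J(f)\le C\Big(\|f\|+\sum_{k=0}^Ja_k(f)\Big),\label{d1}\\
\eta^{1/2}\int_0^T[f\otimes g]_\eta^{3/2}dt\le C\sum_{k=0}^J2^{(k-J)/2}\big(M_k(f)a_k(g)+a_k(f)M_k(g)\big)^{3/2},\label{d2}\\
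\|N^*_\eta(v)\|_{L^3(0,T)}\le C\eta^{1/3}\big(a_J(v)+\eta^{2/3}\|v\|\big).\label{d3}
\end{gather}
\end{proposition}

\begin{proof}
For $k\ge k_0(\Omega)$ let $f_k=f^\epsilon\circ\Phi_\epsilon$, where $\epsilon=2^{-k}/(2\kappa^2)$. By \eqref{shrink}, for $x\in\Omega$,
\[
f_k(x)-f(x)=\int_\Omega\rho_\epsilon(\Phi_\epsilon(x)-y)\,(f(y)-f(x))\,dy .
\]
The gradient $(\nabla f^\epsilon)(\Phi_\epsilon(x))$ is given by the same formula with $\nabla\rho_\epsilon$. Only points with $|x-y|<2^{-k}$ contribute, so
\begin{equation}\label{approx}
\|f_k-f\|+2^{-k}\|\nabla f_k\|\le C2^{-k/3}a_k(f).
\end{equation}
Write $f=f_{k_0}+\sum_{k=k_0}^{J-1}(f_{k+1}-f_k)+(f-f_J)$, and let $2^{-J}\le s\le1$. We estimate $s^{-1/3}$ times the $L^3((0,T)\times V_s)$ norm of each term. By \eqref{layer} with $L=2^{-k}$ and \eqref{approx}, the $k$th difference contributes at most $Ca_k(f)$. The first term contributes at most $C\|f\|$, and the last at most $Ca_J(f)$. The case $s>1$ is trivial, and \eqref{d1} follows.

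For \eqref{d2}, let $\mathcal B_k=\{j:2^{-k-1}<10r_j\le2^{-k}\}$, $k\ge0$, and let $\langle f\rangle_j$ be the mean of $f$ over $2B_j$. For $j\in\mathcal B_k$ the ball $2B_j$ lies in $V_{2^{-k}}$ and has diameter less than $2^{-k}$. Hence
\begin{gather*}
\sum_{j\in\mathcal B_k}\int_0^T\!\!\int_{2B_j}\big(|f|^3+|\langle f\rangle_j|^3\big)\le C2^{-k}M_k(f)^3,\\
\sum_{j\in\mathcal B_k}\int_0^T\!\!\int_{2B_j}|f-\langle f\rangle_j|^3\le C2^{-k}a_k(f)^3 ,
\end{gather*}
and the same holds for $g$. Now use
\[
f\otimes g-\langle f\rangle_j\otimes\langle g\rangle_j=f\otimes(g-\langle g\rangle_j)+(f-\langle f\rangle_j)\otimes\langle g\rangle_j
\]
and the Cauchy-Schwarz inequality. The balls in $\mathcal B_k$ contribute at most
\[
C2^{k/2}\big(M_k(f)a_k(g)+a_k(f)M_k(g)\big)^{3/2}
\]
to $\int_0^T[f\otimes g]_\eta^{3/2}dt$. Only $k\le J+C$ occurs, and the terms with $k>J$ are controlled by the term $k=J$. This proves \eqref{d2}.

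For \eqref{d3}, define the Piola transform of $v$ by
\[
(\mathcal P_sv)\circ\Phi_s=(\det\nabla\Phi_s)^{-1}(\nabla\Phi_s)\,v .
\]
A change of variables shows that $\mathcal P_sv\in L^3_\sigma(\Omega_s)$, and $|(\mathcal P_sv)\circ\Phi_s-v|\le Cs|v|$. Thus $Qv^\epsilon=Q(v^\epsilon-\mathcal P_\epsilon v)$, and this term is estimated by Proposition \ref{helm} and \eqref{approx}.

Let $\tilde v=\mathcal P_{\kappa\epsilon}v$. The field $\tilde v^\epsilon$ is divergence free and compactly supported in $\Omega'$. Therefore $Q(\chi v)=Q(\chi v-\tilde v^\epsilon)$, and
\begin{align*}
(\chi v-\tilde v^\epsilon)(x)&=\int_{\Omega''}\rho_\epsilon(x-z)\,(v(x)-\tilde v(z))\,dz,\\
(v\cdot\nabla\chi)(x)&=\int_{\Omega''}\nabla\rho_\epsilon(x-z)\cdot(v(x)-\tilde v(z))\,dz .
\end{align*}
Substitute $z=\Phi_{\kappa\epsilon}(y)$. Then $|x-y|<\eta$ and $|v(x)-\tilde v(z)|\le|v(x)-v(y)|+C\eta|v(y)|$. H\"older's inequality gives \eqref{d3}.
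\end{proof}

\subsection{Proof of Theorem \ref{sobolev}}

Here constants may depend on $u$. Condition \eqref{interior} holds. Since
\[
\sum_k2^{k(n+1)}\mathbf 1_{\{|x-y|<2^{-k}\}}\le C|x-y|^{-n-1},
\]
the sequence $a_k=a_k(u)$ belongs to $\ell^3$. By \eqref{d1} and H\"older's inequality, $M_J(u)\le CJ^{2/3}$. Put
\[
b_J=\Big(\sum_{k=0}^J2^{(k-J)/2}a_k^{3/2}\Big)^{2/3}+2^{-2J/3}.
\]
Young's inequality in $\ell^2$ shows that $(b_J)\in\ell^3$, so $\liminf_JJb_J^3=0$. By \eqref{fluxbound}, \eqref{d2} and \eqref{d3},
\[
\|\Pi_{2^{-J}}\|_{L^1(0,T)}\le CM_J(u)\,b_J^2\le C(Jb_J^3)^{2/3}.
\]
Proposition \ref{exact} completes the proof. \qed

\subsection{Proof of Theorem \ref{besov}}

We first extend the weak formulation to test fields that are merely tangent to the boundary. Let $W=\{\phi\in W^{1,3}(\Omega;\bR^n):\phi\cdot\vec n=0\hbox{ on }\del\Omega\}$.

\begin{proposition}\label{tangent}
Under the hypotheses of Theorem \ref{besov} there is $p\in L^{3/2}((0,T)\times\Omega)$ such that, for every $\phi\in W$,
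\begin{equation}\label{uptoboundary}
\frac d{dt}\int_\Omega u\cdot\phi=\int_\Omega\big(F:\nabla\phi+p\,\nabla\cdot\phi\big)\quad\hbox{in }\mathcal D'(0,T).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\nabla\cdot\phi=0$, and let constants depend on $u$, $\phi$ and $T$. Testing \eqref{weq} with $\chi\phi$, for $\eta=2^{-J}$, gives
\begin{equation}\label{testphi}
\frac d{dt}\int\chi\,w\cdot\phi=\int\chi F:\nabla\phi+\int(u\cdot\phi)\,u\cdot\nabla\chi+\int\pi\,\phi\cdot\nabla\chi .
\end{equation}
We have $a_k(\phi)\le C2^{-2k/3}$ and $a_k(u)\le C$. By \eqref{d1}, $M_k(\phi)\le C$ and $M_k(u)\le C(1+k)$. Then \eqref{d2} and \eqref{d3} give
\begin{gather*}
\|[u\cdot\phi]_\eta\|_{L^{3/2}(0,T)}\le C\eta^{-1/3},\qquad\|[F]_\eta\|_{L^{3/2}(0,T)}\le CJ\eta^{-1/3},\\
\|N_\eta(u)\|_{L^3(0,T)}\le C\eta^{1/3}(a_J(u)+\eta^{2/3}),\qquad N_\eta(\phi)\le C\eta .
\end{gather*}
By \eqref{two}, the last two terms in \eqref{testphi} have $L^1(0,T)$ norm at most $C(a_J(u)+J\eta^{2/3})$. This tends to zero along a subsequence, by \eqref{c0}. Since $\chi w\to u$ in $L^2((0,T)\times\Omega)$, we obtain \eqref{uptoboundary} for divergence free $\phi$.

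In a $C^{1,1}$ domain, for $f\in L^3(\Omega)$ of mean zero, the Neumann problem $\Delta q_f=f$, $\del_{\vec n}q_f=0$ has a solution with $\|q_f\|_{W^{2,3}}\le C\|f\|_{L^3}$ \cite[Section 2.4]{Gris}. Define $p(t)\in L^{3/2}(\Omega)$, of mean zero, by $\int pf=-\int F:\nabla^2q_f$. Then $\|p(t)\|_{L^{3/2}}\le C\|u(t)\|_{L^3}^2$. For general $\phi\in W$, apply the first case to $\phi-\nabla q_{\nabla\cdot\phi}\in W$, and use that $u$ is orthogonal to gradients.
\end{proof}

Near the boundary the signed distance is $C^{1,1}$, so $\vec n=-\nabla d$ is a Lipschitz extension of the normal. Let $P=\Id-\vec n\otimes\vec n$ and $R=2P-\Id$. Thus $R(x)$ is the reflection in the tangent plane. For small $\ell$ and $x,y\in\overline\Omega$ put
\[
\Gamma(x,y)=\rho_\ell(x-y),\qquad\Gamma^*(x,y)=\ell^{-n}\varrho\Big(\frac{|x-y|^2+4d(x)d(y)}{\ell^2}\Big).
\]
Both kernels are symmetric, and they agree if $x$ or $y$ lies on $\del\Omega$. Since $|x-y|^2+4d(x)d(y)\ge(d(x)+d(y))^2$, the kernel $\Gamma^*$ vanishes in $\Omega\times\Omega$ outside
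\[
Z=\{(x,y)\in V_\ell\times V_\ell:|x-y|<\ell\}.
\]
Define
\[
A_\ell f(x)=\int_\Omega\Big(\Gamma(x,y)\,\Id+\Gamma^*(x,y)\big(2P(x)P(y)-\Id\big)\Big)f(y)\,dy .
\]
This operator is symmetric and compact on $L^2(\Omega)$, and $A_\ell f\to f$ in $L^2$ as $\ell\to0$. It maps $L^3$ boundedly into $W$, because $A_\ell f(x)=2P(x)\int\Gamma P(y)f(y)\,dy$ for $x\in\del\Omega$. By \eqref{uptoboundary}, $\del_tu\in L^{3/2}((0,T);W^*)$. Mollification in time therefore justifies
\begin{equation}\label{Abalance}
\frac d{dt}\,\frac12\int u\cdot A_\ell u=I_\ell+\int p\,\nabla\cdot A_\ell u,\qquad I_\ell:=\int F:\nabla A_\ell u .
\end{equation}
We show that the right-hand side tends to zero in $L^1(0,T)$ along a sequence $\ell\to0$. Put $m=\|u(t)\|_{L^3(V_\ell)}$, so that $\int_0^Tm^3dt\to0$.

\medskip\noindent\emph{The kernels.}
On $Z$ we have $\vec n(x)\cdot(x-y)=d(y)-d(x)+O(\ell^2)$. Consequently
\[
R(x)\big(2(x-y)-4d(y)\vec n(x)\big)=-\big(2(y-x)-4d(x)\vec n(y)\big)+O(\ell^2).
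\]
The two brackets are the gradients of $|x-y|^2+4d(x)d(y)$ in $x$ and in $y$. Hence
\begin{equation}\label{reflect}
R(x)\nabla_x\Gamma^*=-\nabla_y\Gamma^*+O(\ell^{-n})\mathbf 1_Z .
\end{equation}
On $Z$ the matrix $2P(x)P(y)-\Id$ equals $R(x)+O(\ell)$ and has bounded derivatives. Therefore
\begin{equation}\label{gradA}
\del_jA_\ell u(x)=\int_\Omega\big(\del_{x_j}\Gamma\,u(y)+\del_{x_j}\Gamma^*\,R(x)u(y)\big)\,dy+e_j(x),
\end{equation}
where $|e_j(x)|\le C\ell^{-n}\int\mathbf 1_Z|u(y)|\,dy$. Any such error is supported in $V_\ell$ and has $L^3$ norm at most $Cm$.

\medskip\noindent\emph{The pressure term.}
Take the trace of \eqref{gradA} and use \eqref{reflect}. Up to an error of the same type, $\nabla\cdot A_\ell u$ equals $-\int_\Omega\nabla_y(\Gamma+\Gamma^*)\cdot u(y)\,dy$. This integral vanishes because $u\in L^3_\sigma(\Omega)$. So $\|\nabla\cdot A_\ell u\|_{L^3}\le Cm$, and the pressure term tends to zero in $L^1(0,T)$.

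\medskip\noindent\emph{The cubic term.}
By \eqref{gradA},
\[
I_\ell=\iint\Big((u(x)\cdot\nabla_x\Gamma)\,u(x)\cdot u(y)+(u(x)\cdot\nabla_x\Gamma^*)\,u(x)\cdot R(x)u(y)\Big)dx\,dy+O(m^3).
\]
Let $\delta=u(x)-u(y)$ and $\delta^*=u(x)-R(x)u(y)$. Then
\[
2u(x)\cdot u(y)=|u(x)|^2+|u(y)|^2-|\delta|^2,
\]
and $2u(x)\cdot R(x)u(y)$ is given by the same formula with $\delta^*$. The terms containing $|u(y)|^2$ vanish on integration in $x$, since $u\in L^3_\sigma(\Omega)$. The terms containing $|u(x)|^2$ involve $\int_\Omega\nabla_x(\Gamma+\Gamma^*)\,dy$, which is zero for $x\notin V_\ell$. For $x\in V_\ell$, by \eqref{reflect} and the divergence theorem, it equals
\[
-2\int_{\del\Omega}\Gamma(x,y)P(x)\vec n(y)\,dS(y)+O(1).
\]
This is $O(1)$, because $P(x)\vec n(y)=O(\ell)$. So these terms contribute $O(m^3)$.

In the remaining terms we symmetrize in $x$ and $y$. On $Z$, exchanging the variables changes $|\delta^*|^2$ by $O(\ell|u(x)||u(y)|)$. By \eqref{reflect}, it turns $u(x)\cdot\nabla_x\Gamma^*$ into $-R(x)u(y)\cdot\nabla_x\Gamma^*+O(\ell^{-n}|u(y)|)$. We arrive at
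\begin{equation}\label{DRboundary}
I_\ell=-\frac14\iint_{\Omega\times\Omega}\big(\nabla_x\Gamma\cdot\delta\,|\delta|^2+\nabla_x\Gamma^*\cdot\delta^*|\delta^*|^2\big)\,dx\,dy+O(m^3).
\end{equation}
Moreover $|\delta^*|=|R(x)u(x)-u(y)|\le|\delta|+2|u(x)\cdot\vec n(x)|$.

It remains to estimate the normal component. Since $u\in L^3_\sigma(\Omega)$,
\[
\int_{\del\Omega}\rho_{2\ell}(x-y)\,u(x)\cdot\vec n(y)\,dS(y)=\int_\Omega\nabla_y\big(\rho_{2\ell}(x-y)\big)\cdot\delta\,dy .
\]
For $x\in V_\ell$, the integral $\int_{\del\Omega}\rho_{2\ell}(x-y)\,dS(y)$ is comparable to $1/\ell$, and $\vec n(y)=\vec n(x)+O(\ell)$ where its integrand is nonzero. Thus
\[
|u(x)\cdot\vec n(x)|\le C\ell^{-n}\int_{\Omega\cap B_{2\ell}(x)}|\delta|\,dy+C\ell|u(x)|\qquad\hbox{for }x\in V_\ell .
\]
Inserting this in \eqref{DRboundary} gives
\[
\int_0^T|I_\ell|\,dt\le C\cS_\Omega(u,2\ell)+C\int_0^Tm^3\,dt,
\]
which tends to zero along a sequence by \eqref{c0}.

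\medskip
Passing to the limit in \eqref{Abalance} shows that $E$ is a.e.\ constant. We may then take $u\in C_{\rm weak}([0,T];L^2_\sigma)$. Since $A_\ell$ is compact, $\int u\cdot A_\ell u$ is continuous in time, and \eqref{Abalance} can be integrated between any two times. Hence $E$ is constant on $[0,T]$, and $u$ is strongly continuous. \qed

\section{An application to the limit of vanishing viscosity}\label{viscosity}

The criteria above concern only the velocity, and they pass to limits by Fatou's lemma. This gives a version of \cite[Theorem 5.1]{BTW} in which the Navier-Stokes pressure does not appear.

\begin{theorem}\label{inviscid}
Let $\Omega$ be a bounded Lipschitz domain. Let $u_\nu\in C_{\rm weak}([0,T];L^2_\sigma)\cap L^2((0,T);H^1_0)$ be Leray-Hopf solutions of the Navier-Stokes equations with viscosity $\nu$, so that
\begin{equation}\label{leray}
\frac12\|u_\nu(t)\|_{L^2}^2+\nu\int_0^t\|\nabla u_\nu\|_{L^2}^2\,ds\le\frac12\|u_\nu(0)\|_{L^2}^2\quad\hbox{for all }t\in[0,T].
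\end{equation}
Suppose that $u_\nu(0)\to u_0$ in $L^2(\Omega)$ and that one of the following holds:
\begin{enumerate}
\item The family $u_\nu$ is bounded in $L^3((0,T);W^{1/3,3}(\Omega))$.
\item For every $O\subset\subset\Omega$ one has $\liminf_{\eta\to0}\limsup_{\nu\to0}\cS_O(u_\nu,\eta)=0$. Moreover, for some $\gamma_\nu\to0$, the fields $\tilde u_\nu=\mathbf 1_{\{d>\gamma_\nu\}}u_\nu$ satisfy
\[
\sup_{\eta>0}\ \limsup_{\nu\to0}\frac1\eta\int_0^T\!\!\int_{V_\eta}|\tilde u_\nu|^3<\infty,\qquad
\liminf_{\eta\to0}\ \limsup_{\nu\to0}\cN(\tilde u_\nu,\eta)=0 .
\]
\end{enumerate}
Then every sequence $\nu\to0$ has a subsequence along which $u_\nu$ converges strongly in $L^\infty((0,T);L^2(\Omega))$ to a weak solution of the Euler equations. This solution has initial datum $u_0$ and conserves energy at all times. Furthermore,
\begin{equation}\label{noanomaly}
\lim_{\nu\to0}\nu\int_0^T\!\!\int_\Omega|\nabla u_\nu|^2\,dx\,dt=0 .
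\end{equation}
\end{theorem}

\begin{proof}
We use a standard compactness argument; compare \cite{CV,DN}. By \eqref{leray} and the equation, the functions $t\mapsto\int u_\nu\cdot\psi$ are uniformly bounded and equicontinuous for each divergence free $\psi\in C_c^\infty(\Omega)$. So a subsequence converges in $C_{\rm weak}([0,T];L^2_\sigma)$ to some $u$ with $u(0)=u_0$.

For fixed $\ell$, the mollifications $u_\nu^\ell$ converge pointwise and boundedly to $u^\ell$. For $O'\subset\subset O\subset\subset\Omega$ and small $\ell$,
\[
\|u_\nu-u_\nu^\ell\|^3_{L^3((0,T)\times O')}\le C\ell\,\cS_O(u_\nu,\ell).
\]
Under either hypothesis it follows that $u_\nu\to u$ in $L^3((0,T)\times O')$. Hence $u$ is a weak solution of the Euler equations. After a further extraction the convergence holds almost everywhere. By Fatou's lemma, $u$ satisfies the hypothesis of Theorem \ref{sobolev} in case 1, and \eqref{interior} and \eqref{wall} in case 2. In both cases $u\in C([0,T];L^2)$ and $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ for all $t$.

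If $t_\nu\to t$, then $u_\nu(t_\nu)\rightharpoonup u(t)$, while \eqref{leray} gives $\limsup\|u_\nu(t_\nu)\|_{L^2}\le\|u(t)\|_{L^2}$. So the convergence is strong, and it is uniform in time. Taking $t=T$ in \eqref{leray} gives \eqref{noanomaly} along the subsequence. The original sequence was arbitrary, so \eqref{noanomaly} holds for the whole family.
\end{proof}

\section{Conclusion}

We close with three comments on the hypotheses.

1. {\it Boundary layers.} Both hypotheses of Theorem \ref{inviscid} allow a Prandtl layer. The second ignores an arbitrary layer of vanishing thickness. As for the first, a corrector $B$ of amplitude one and thickness $\gamma$ has $\|B\|_{L^3}\le C\gamma^{1/3}$ and $\|B\|_{W^{1,3}}\le C\gamma^{-2/3}$. By interpolation,
\[
\|B\|_{W^{1/3,3}(\Omega)}\le C\|B\|_{L^3}^{2/3}\|B\|_{W^{1,3}}^{1/3}\le C,
\]
uniformly in $\gamma$.

2. {\it The conditions at the wall.} Proposition \ref{exact} is a necessary and sufficient criterion in terms of the velocity alone, whereas \eqref{wall} is only sufficient. We do not claim that the exponents in \eqref{variation} are optimal. When $\cM$ is unbounded, \eqref{variation} asks for faster decay of $\cN$ than the velocity condition of \cite{NN}, which is however accompanied there by a condition on the pressure. We do not know whether a bounded solution that is smooth in the interior can lose energy at the wall.

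3. {\it The regularity of the boundary.} For $C^{1,1}$ domains, Theorem \ref{besov} reaches the class of \cite{CCFS}. The example in that paper shows that $c_0$ cannot be replaced by $\ell^\infty$ on the basis of flux estimates alone. For Lipschitz domains our proof uses $(a_k)\in\ell^3$ to compensate for the growth of $\cM$. Whether $B^{1/3}_{3,c_0}$ suffices in every Lipschitz domain is left open.

\end{document}
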